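# A fast diffusion line lowers the survival threshold in fluctuating periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the road-field Fisher-KPP system in a periodic medium where, once a year, the population in the field is multiplied by a random local factor of mean one. Without fluctuations the road is known to have no effect on survival. We prove that with fluctuations a single road can turn extinction into persistence. The outcome is governed by a Lyapunov exponent, which changes sign at one value $r_c(D)$ of the mean growth rate. For independent local fluctuations the threshold without the road is positive, whereas $r_c(D)$ tends to $0$, the threshold of the noiseless medium, as the road diffusivity $D$ grows. We find the exact rate: $r_c(D)\sim I\log\log D/\log D$ in a heterogeneous medium and $r_c(D)\sim 2s_0I/\log D$ in a homogeneous one, where $I>0$ is an entropy of the fluctuations and $s_0\approx0.854$. We also show that the population invades along the road at a deterministic speed, asymptotically equal to the noiseless speed as $D\to\infty$.

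## 1. Setting and main results

Can a road change the fate of a population, or only the pace of its spread? In the road-field model of Berestycki, Roquejoffre and Rossi [8], a line of fast diffusion accelerates invasions. Affili [1] asked whether it also affects survival in a periodic habitat, and proved that it does not.

The habitat in [1] is the same every year. When good and bad years alternate at random, the expected size of a population can grow while the population itself dies out, because the expectation is carried by rare runs of luck [19]. We show that a fast road lets the population exploit such runs, although the road is only a line and nobody reproduces on it. We also determine how fast the road has to be.

### 1.1 The model

Let $\Omega=\mathbb R\times(0,\infty)$ and $D,d,\mu,\nu>0$. Between integer times, the densities $u(t,x)$ on the road and $v(t,x,y)$ in the field solve the system of [1]:

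$$
\begin{cases}
\partial_tu-D\partial_{xx}u=\nu v|_{y=0}-\mu u,& x\in\mathbb R,\\
\partial_tv-d\Delta v=f(x,v),&(x,y)\in\Omega,\\
-d\,\partial_yv|_{y=0}=\mu u-\nu v|_{y=0},&x\in\mathbb R .
\end{cases}\tag{1.1}
$$

At the times $n=0,1,2,\dots$ the density $u$ is unchanged and

$$v(n,x,y)=\xi_n(x,y)\,v(n^-,x,y).\tag{1.2}$$

Initial data are prescribed at time $0^-$. They are bounded, continuous, nonnegative and not identically zero. Well-posedness and the comparison principle hold on each interval $[n,n+1)$ as in [8].

We write the KPP reaction as

$$f(x,v)=\big(a(x)+r-g(x,v)\big)v .$$

Here $g\ge0$ is continuous, $\ell$-periodic in $x$, locally Lipschitz in $v$ uniformly in $x$, and $g(x,0)=0$. The function $a$ is $C^1$ and $\ell$-periodic. It is normalised so that

$$d\psi''+a\psi=0\quad\text{has a positive $\ell$-periodic solution }\psi .$$

Thus $-r$ is the periodic principal eigenvalue of the medium, and the linearised medium is homogeneous exactly when $a\equiv0$. We call $r$ the mean growth rate.

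The system without the road is

$$\partial_tv-d\Delta v=f(x,v)\ \text{ in }\Omega,\qquad \partial_yv|_{y=0}=0,\tag{1.3}$$

again with (1.2). We use two hypotheses on the fluctuations.

**(H1)** The $\xi_n$ are i.i.d. measurable random fields on $\mathbb R^2$, with $\Lambda^{-1}\le\xi_n\le\Lambda$ and $\mathbb E\xi_n(z)=1$ for all $z$. Their law is invariant under $x\mapsto x+\ell$, and
$$\sup_{y,y'}|\mathrm{Cov}(\xi_0(x,y),\xi_0(x',y'))|\to0\quad\text{as }|x-x'|\to\infty.$$

**(H2)** In addition, $\xi_n$ is constant on each square of the grid $\ell\mathbb Z^2$, and its values on the squares are i.i.d. with positive variance.

The choice $\xi_n\equiv1$ satisfies (H1) and gives the model of [1].

**Definition 1.1.** *Extinction* occurs if every solution tends to zero locally uniformly, almost surely. *Persistence* occurs if, for every compact set $\mathcal K$ and every $\eta>0$, there is $\delta>0$ such that for every solution

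- $\limsup_{t\to\infty}\mathbb P(\inf_{\mathcal K}\min(u,v)(t)<\delta)\le\eta$, and
- almost surely, the set of times at which $\inf_{\mathcal K}\min(u,v)<\delta$ has upper density at most $\eta$.

### 1.2 State of the art

For $\xi_n\equiv1$ and logistic-type reactions, persistence without the road is equivalent to $r>0$ [7]. Affili [1] proved the same criterion for (1.1), for every $D$, using the generalised principal eigenvalue of [5]. For a bounded niche, the road is harmful in a fixed climate and may help when the niche moves [6]. Speeds along the road were obtained in [8] for homogeneous media, in [15] for periodic exchanges and in [21] for periodic reactions. To our knowledge, the road-field system has not been studied in a medium that fluctuates randomly in time.

In models with finitely many patches, dispersal between independently fluctuating sinks is known to allow persistence [16, 13]. See [14] for persistence of stochastic equations in bounded domains. In our setting the habitat is unbounded and is already connected by diffusion, and the additional dispersal acts only on its boundary.

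The linearisation of (1.2)–(1.3) is a directed polymer in dimension $2+1$. Lacoin [18] proved that lattice polymers in this dimension always grow exponentially more slowly than their mean. Polymers with a line carrying an extra potential are studied in [2]. Our line carries no potential.

We borrow several tools from this literature. Section 3 adapts the fractional moments of Comets and Vargas [10], the quadratic statistic of Lacoin [18] and the size-biasing viewpoint used in [17]. It is given in full because we need a periodic drift and a reflecting boundary. Splitting a fractional moment at long excursions, as in Section 4.2, is an idea from the study of pinning models [12].

### 1.3 Main results

#### 1.3.1 The survival threshold

Let $\bar v$ be the field component of the solution with $g\equiv0$ and datum $(\nu/\mu,1)$. The following exponent plays the role of $-\lambda_1(\Omega)$ in [1].

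**Theorem 1.2.** *Assume (H1). The limit $\gamma=\lim_n n^{-1}\mathbb E\log\bar v(n^-,z)$ exists and does not depend on $z$.*

1. *If $\gamma>0$, persistence occurs. If $\gamma<0$, extinction occurs.*
2. *There is $r_c(D)\ge0$ such that $\gamma$ has the sign of $r-r_c(D)$.*

*The same holds for (1.3), with a threshold $r_0$.*

**Theorem 1.3.**

1. *Under (H1), $r_c(D)\to0$ as $D\to\infty$.*
2. *Under (H2), $0<r_c(D)\le r_0$ for every $D>0$.*

So under (H2), for every $r\in(0,r_0)$, the population dies out without the road and persists with any sufficiently fast road. No road can rescue a population with $r\le0$ in the sense of making $\gamma$ positive, and no road raises the threshold.

To state the rate, let $\hat Z$ be the diffusion in $\mathbb R^2$ with generator $d\Delta+2d(\psi'/\psi)\partial_x$. Set

$$W_n=\hat E_0\prod_{k=1}^n\xi_k(\hat Z_k),\qquad I=\lim_{n\to\infty}\frac1n\,\mathbb E[W_n\log W_n].$$

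The number $I$ does not involve the road. Let $s_0\approx0.854$ be the unique root of

$$\int_0^1(e^{sx}-1)\,x^{-3/2}\,dx=2 .$$

**Theorem 1.4.** *Assume (H2). Then $I$ exists and is positive. As $D\to\infty$,*

$$r_c(D)\sim I\,\frac{\log\log D}{\log D}\quad\text{if }a\not\equiv0,\qquad\qquad r_c(D)\sim\frac{2s_0I}{\log D}\quad\text{if }a\equiv0 .$$

The mechanism is as follows. One stay on the road spreads the descendants of an individual over about $\sqrt D$ independent sites. The yield of an excursion of duration $\tau$ in the field is close to its mean only after averaging over about $e^{I\tau}$ independent copies, as for the sums of random exponentials in [4]. The road therefore realises the mean dynamics with a cut-off, reminiscent of [9], on excursions longer than $\log D/(2I)$.

Excursion durations have a density of order $\tau^{-3/2}$, and the threshold is the value of $r$ that compensates the cut-off. In a heterogeneous medium the road also drops individuals in unfavourable places. This further loss produces the factor $\log\log D$.

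#### 1.3.2 The speed along the road

Let $L=d\partial_{xx}+a$ on $\mathbb R/\ell\mathbb Z$, and let $\beta(\tau)$ be the mean value of $e^{\tau L}1$. Let $\rho$ be the probability density on $(0,\infty)$ with Laplace transform $\nu/(\nu+\sqrt{ds})$. Define

$$\mathcal R(\alpha,s)=\int_0^\infty\mu e^{(\alpha^2-\mu-s)\sigma}d\sigma\int_0^\infty\rho(\tau)\beta(\tau)e^{(r-s)\tau}d\tau\in(0,\infty],$$

$$s(\alpha)=\inf\{s:\mathcal R(\alpha,s)\le1\},\qquad w_\infty=\inf_{\alpha>0}\frac{s(\alpha)}\alpha .$$

Let $x_\delta(t)=\sup\{x:\ u(t',x)\ge\delta\text{ for some }t'\le t\}$ be the farthest point colonised by time $t$.

**Theorem 1.5.** *Assume (H1).*

1. *If $r>r_c(D)$, there are deterministic $w_*(D)\in(0,\infty)$ and $\delta_*>0$ such that $x_\delta(t)/t\to w_*(D)$ almost surely, for all compactly supported data and all $\delta\in(0,\delta_*)$. The speed to the left is the same.*
2. *For every $r>0$, we have $\gamma\to r$ and $w_*(D)/\sqrt D\to w_\infty\in(0,\infty)$ as $D\to\infty$.*

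Since $w_\infty$ does not depend on the fluctuations, a population that would die out without the road invades, to leading order, as fast as in the noiseless medium. We do not treat the critical case $r=r_c(D)$, nor the uniqueness of a stationary law.

### 1.4 Organisation of the paper

Section 2 introduces the exponents and their basic properties. Section 3 studies the entropy $I$. Section 4 proves Theorems 1.3 and 1.4. Section 5 returns to the nonlinear system and completes the proofs of Theorems 1.2 and 1.5.

## 2. Generalised principal exponents and their properties

We assume (H1) in this section. Constants $C,c>0$ may change from line to line.

### 2.1 The underlying process

We regard $U=(\mu u/\nu,v)$ as one function on $E=(\mathbb R\times\{*\})\sqcup\overline\Omega$. The first part is the road, which has height $0$ when we measure distances. We set $\xi_n=1$ on the road.

Let $\mathfrak m$ be Lebesgue measure in the field and $(\nu/\mu)dx$ on the road, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\mathfrak m)$. The *cells* are the squares of the grid $\ell\mathbb Z^2$ in the field and the intervals $A_j=[j\ell,(j+1)\ell)\times\{*\}$. A probability measure is *local* if it is carried by one cell.

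Let $Z=(X,Y)$ be the following Markov process on $E$.

- $Y$ stays at $*$ for an exponential time of rate $\mu$, then jumps to $0$.
- On $[0,\infty)$, $Y$ has generator $d\partial_{yy}$ with the Robin condition $d\partial_yw(0)=\nu w(0)$. When killed, it returns to $*$. We denote the Robin heat kernel by $\mathsf q_t$.
- Given $Y$, the coordinate $X$ is a Brownian motion with generator $D\partial_{xx}$ while $Y=*$, and $d\partial_{xx}$ otherwise.

Put $a_r=a+r$ in the field and $a_r=0$ on the road. By the Feynman–Kac formula, the semigroup of (1.1) with $g\equiv0$ is

$$S_tU(z)=E_z\big[e^{\int_0^ta_r(Z_s)ds}\,U(Z_t)\big].$$

It is symmetric in $L^2(\mathfrak m)$, and its generator has the quadratic form

$$\mathcal E(U)=-\frac{\nu D}{\mu}\int_{\mathbb R}|\partial_xU(x,*)|^2-\int_\Omega\big(d|\nabla U|^2-a_rU^2\big)-\nu\int_{\mathbb R}\big(U(x,*)-U(x,0)\big)^2 .\tag{2.1}$$

The duration of an excursion in the field has density $\nu\mathsf q_\tau(0,0)=\rho(\tau)$. Inverting the Laplace transform gives $\rho(\tau)=\frac{\nu\sqrt d}\pi\int_0^\infty e^{-\tau s}\frac{\sqrt s}{\nu^2+ds}\,ds$. Hence

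$$\rho\text{ is decreasing},\qquad\tau^{3/2}\rho(\tau)\nearrow c_0\in(0,\infty).\tag{2.2}$$

During an excursion, $X$ is independent of $Y$. For functionals $F$ of its path on $[0,\tau]$,

$$E_x\big[e^{\int_0^\tau a(X_s)ds}F(X)\big]=\hat E_x\big[F(\hat X)\,\psi(x)/\psi(\hat X_\tau)\big].\tag{2.3}$$

In particular $c\le e^{\tau L}1\le C$. The operator $L$ is self-adjoint with top eigenvalue $0$, so $c\le\beta\le1$. If $a\equiv0$ then $\beta\equiv1$. Otherwise $\beta(\tau)<1$ for all $\tau>0$.

**Lemma 2.1.** *For $t\ge1$,*

$$S_t(z,dz')\le Ce^{Ct-|z-z'|^2/(Ct)}\,\mathfrak m(dz').\tag{2.4}$$

*Moreover $S_1(z,dz')\ge c\,\mathfrak m(dz')$ if $z,z'$ lie in the same cell, and $S_1(z,A')\ge c$ if $z$ lies in a cell adjacent to the cell $A'$.*

*Proof.* The exponential weight lies between $e^{-Ct}$ and $e^{Ct}$. Given $Y$, the increment $X_t-X_0$ is a centred Gaussian with variance between $2t\min(d,D)$ and $2t\max(d,D)$.

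Starting from height $y$, the process visits the road before time $t$ with probability at most $2e^{-y^2/4dt}$. Splitting at the last departure from the road, the density of $Y_t$ in the field is
$$\mathsf q_t(y,y')+\mu\int_0^tP_y(Y_s=*)\,\mathsf q_{t-s}(0,y')\,ds,$$
without the first term if $Y_0=*$. Since $\mathsf q$ is bounded by the Neumann heat kernel, (2.4) follows.

For the lower bounds, keep the paths that switch at most once between road and field. The kernel $\mathsf q_1$ is continuous and positive, and approaches the free kernel far from the boundary. ∎

### 2.2 The exponent $\gamma$

Set $K_n=S_1\xi_1S_1\xi_2\cdots S_1\xi_n$. When $g\equiv0$ we have $U(n^-)=S_1\xi_{n-1}\cdots S_1\xi_0U_0$, which has the law of $K_nU_0$. For cells $A,A'$ define

$$k_n(A,A')=\langle1_A,K_n1_{A'}\rangle,\qquad\Gamma_n(A,A')=\mathbb E\log\inf_{z\in A}K_n(z,A').$$

By the Markov property,

$$\Gamma_{n+n'}(A,A'')\ge\Gamma_n(A,A')+\Gamma_{n'}(A',A'').\tag{2.5}$$

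By Lemma 2.1, $\Gamma_n(A,A')\ge-Cn$ whenever $A'$ can be reached from $A$ in at most $n$ moves between adjacent cells.

Since $S_1$ is symmetric and the $\xi_k$ are i.i.d., $k_n(A,A')$ is within a factor $\Lambda^2$ of a copy of $k_n(A',A)$. Together with the lower bound on the density of $S_1$, this gives

$$\Gamma_n(A,A')-C\le\mathbb E\log k_n(A,A')\le C+\min\{\Gamma_{n+1}(A,A'),\Gamma_{n+1}(A',A)\}.\tag{2.6}$$

Changing one field $\xi_k$ changes $\log k_n$ by at most $2\log\Lambda$. The bounded differences inequality [20] therefore yields, for $\theta>0$,

$$\mathbb E\,k_n(A,A')^\theta\le\exp\big(\theta\,\mathbb E\log k_n(A,A')+C\theta^2n\big).\tag{2.7}$$

**Proposition 2.2.** *Let $\gamma=\sup_{n,A}\Gamma_n(A,A)/n$.*

1. *For every cell $A$ and every $z\in E$, both $\Gamma_n(A,A)/n$ and $n^{-1}\mathbb E\log K_n1(z)$ converge to $\gamma$.*
2. *For every $\varepsilon>0$ there are $\theta\in(0,1)$ and $C$ such that $\sum_{A'}\mathbb E\,k_n(A,A')^\theta\le Ce^{\theta(\gamma+\varepsilon)n}$ for all $n$ and $A$.*
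3. *There is $r_c(D)\ge0$ such that $\gamma$ has the sign of $r-r_c(D)$.*

*Proof.* Any cell can be joined to a nearly optimal one at a finite cost, so (2.5) gives $\Gamma_n(A,A)/n\to\gamma$. By (2.5) and (2.6),

$$2\,\mathbb E\log k_n(A,A')\le\Gamma_{2n+2}(A,A)+C\le2n\gamma+C.\tag{2.8}$$

Apply (2.7), with $\theta$ small, to the $O(n^2)$ cells $A'$ within distance $C_1n$ of $A$. For the other cells use $K_n\le\Lambda^nS_n$ and (2.4), with $C_1$ large. This proves 2.

By (2.4) and 2, $\mathbb E(K_{n+1}1(z))^\theta\le Ce^{\theta(\gamma+\varepsilon)n}$. Jensen's inequality gives $\limsup n^{-1}\mathbb E\log K_n1(z)\le\gamma$. The reverse inequality follows from $K_n1\ge K_n1_A$ with $z\in A$. This proves 1.

By 1, $\gamma$ is convex and nondecreasing in $r$. Paths that stay in the field give $\gamma\ge r-C$. If $a+r\le-1$, then $\sup S_11<1$, so $\gamma<0$ by Jensen's inequality. Hence $\gamma$ has exactly one zero, at which it changes sign.

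For $r=0$ the form (2.1) is nonpositive, because $\psi>0$. Then $\Gamma_n(A,A)\le\log(\langle1_A,S_n1_A\rangle/\mathfrak m(A))\le0$. So $r_c(D)\ge0$. ∎

The same proof applies without the road, in the half-plane or in the whole plane. We denote the corresponding exponents by $\gamma^0=r-r_0$ and $\gamma^{\rm pl}$.

### 2.3 Exponents along the road

For $\lambda\in\mathbb R$ set

$$\gamma(\lambda)=\sup_{n,j}\frac{\Gamma_n(A_0,A_j)+\lambda j\ell}n,\qquad w_*=\inf_{\lambda>0}\frac{\gamma(\lambda)}\lambda .$$

**Proposition 2.3.** *The function $\gamma(\cdot)$ is finite, convex and even, with $\gamma(0)=\gamma$. It satisfies*

$$D\lambda^2-\mu\le\limsup_n\frac1n\,\mathbb E\log\big\langle1_{A_0},K_n(e^{\lambda x}1_{\rm road})\big\rangle\le\gamma(\lambda).\tag{2.9}$$

*If $\gamma>0$, then $w_*\in(0,\infty)$, and every $w\in(-w_*,w_*)$ is a limit of ratios $j\ell/n$ with $\Gamma_n(A_0,A_j)>0$.*

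*Proof.* Convexity is clear, and finiteness follows from (2.4). By horizontal stationarity and (2.5), $\Gamma_{kn}(A_0,A_{kj})\ge k\Gamma_n(A_0,A_j)$. Applying (2.6) and (2.8) to $(kn,kj)$ and letting $k\to\infty$ shows that $\gamma(\cdot)$ is even and that $\gamma(0)\le\gamma$. Proposition 2.2(1) gives $\gamma(0)\ge\gamma$.

Paths that stay on the road give the first inequality in (2.9). By (2.6), $\mathbb E\log k_n(A_0,A_j)+\lambda j\ell\le n\gamma(\lambda)+C$. The second inequality then follows from (2.7) and (2.4), as in the proof of Proposition 2.2.

Suppose $\gamma>0$. Then $\gamma(\lambda)\ge\max(\gamma,D\lambda^2-\mu)$, so $w_*>0$. By (2.5), the closure of $\{(j\ell/n,h):h\le\Gamma_n(A_0,A_j)/n\}$ is convex. It is the hypograph of a finite concave function $\mathcal G$, and $\gamma(\lambda)=\sup_w(\mathcal G(w)+\lambda w)$. By duality, for $|w|<w_*$,

$$\mathcal G(w)=\inf_\lambda(\gamma(\lambda)-\lambda w)\ge\gamma\,(1-|w|/w_*)>0 .\qquad∎$$

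### 2.4 An estimate for the mean dynamics

**Lemma 2.4.** *Let $\kappa<\mu$, $b\in\mathbb R$ and $T\in(0,\infty]$, with $b<0$ if $T=\infty$. Let $\mathcal V=\kappa$ on the road and $\mathcal V=a+b$ in the field. Suppose that*

$$q:=\frac\mu{\mu-\kappa}\int_0^T\rho(\tau)\min\Big\{1,\ \beta(\tau)+\frac{(\mu-\kappa)\ell^2}D\Big\}e^{b\tau}d\tau<1 .$$

*Let $\mathcal S$ be the event that no stay in the field during $[0,t]$ is longer than $T$. Then, for all $t$ and $z$,*

$$E_z\big[e^{\int_0^t\mathcal V(Z_s)ds};\ \mathcal S\big]\le\frac{C\,e^{3b^+T}}{1-q},$$

*where $b^+T=0$ if $b\le0$. The constant $C$ is independent of $b$ and $T$, and is uniform when $D$ and $\mu-\kappa$ are bounded away from $0$.*

*Proof.* On periodic functions, a complete stay on the road followed by a complete excursion acts as $GM$, where

$$G=\mu(\mu-\kappa-D\partial_{xx})^{-1},\qquad M=\int_0^T\rho(\tau)e^{b\tau}e^{\tau L}d\tau .$$

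A path consists of an initial stay in the field, $j\ge0$ such cycles, and an incomplete cycle. By (2.3), the first and last parts each contribute at most $Ce^{b^+T}$. It remains to bound $\sum_j\|(GM)^j1\|_\infty$.

Work in $L^2(\mathbb R/\ell\mathbb Z)$ with normalised measure, and let $\Pi$ be the projection on constants. By Fourier series,
$$G\le\frac\mu{\mu-\kappa}\big((1-\eta)\Pi+\eta\big),\qquad\eta=\frac{\mu-\kappa}{\mu-\kappa+4\pi^2D/\ell^2},$$
and $G^{1/2}$ is bounded from $L^2$ to $L^\infty$. Therefore

$$\|G^{1/2}MG^{1/2}\|=\|M^{1/2}GM^{1/2}\|\le\frac\mu{\mu-\kappa}\int_0^T\rho\,\big((1-\eta)\beta+\eta\big)e^{b\tau}d\tau\le q .$$

Hence $\|(GM)^j1\|_\infty\le Cq^{j-1}e^{b^+T}$ for $j\ge1$. Summing over $j$ finishes the proof. ∎

## 3. The entropy of the fluctuations

We assume (H2). The diffusion $\hat Z=(\hat X,\hat Y)$ is considered either in the plane or in the half-plane, with reflection at $y=0$. Let

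$$W_n(z,B)=\hat E_z\Big[\prod_{k=1}^n\xi_k(\hat Z_k);\ \hat Z_n\in B\Big].$$

For a probability measure $\pi$, we write $|\pi W_n|$ for the total mass of $\pi W_n$. It has mean one and lies in $[\Lambda^{-n},\Lambda^n]$.

For a random kernel $K$ and $\theta\in(0,1)$, set

$$\|K\|_\theta=\sup_{\pi\text{ local}}\mathbb E\sum_{A}\big(\pi K(A)\big)^\theta,$$

the sum running over cells. Subadditivity of $x^\theta$ gives $\|K+K'\|_\theta\le\|K\|_\theta+\|K'\|_\theta$. Splitting $\pi K$ over cells gives $\|KK'\|_\theta\le\|K\|_\theta\|K'\|_\theta$ when $K$ and $K'$ are independent.

**Proposition 3.1.** *The limit $I$ exists and is positive. For every $\varepsilon>0$ there are $\theta\in(0,1)$, $p\in(1,2]$ and $C$ such that, in the half-plane,*

$$\|W_n\|_\theta\le Ce^{-(1-\theta)(I-\varepsilon)n},\qquad\sup_\pi\mathbb E|\pi W_n|^p\le Ce^{(p-1)(I+\varepsilon)n}.\tag{3.1}$$

*Proof. Step 1: entropy inequalities.* The scale function $\int_0^x\psi^{-2}$ is bi-Lipschitz. It turns $\hat X$ into a martingale whose quadratic variation grows at a rate bounded above and below. So the increments of $\hat Z$ over a time $t$ have Gaussian tails at scale $\sqrt t$.

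Let $\phi(x)=x\log x$, which is convex and superadditive on $[0,\infty)$. Partition the domain into squares $B$ of side $l\in\ell\mathbb N$, and set

$$H_n(\pi)=\mathbb E\,\phi(|\pi W_n|)\in[0,n\log\Lambda],\qquad h_n(\pi)=\mathbb E\sum_B\phi\big(\pi W_n(B)\big).$$

We write $H_n(z)$ when $\pi$ is a Dirac mass. Let $\underline h_k(z)$ be the infimum of $h_k$ over probability measures on the square containing $z$. Condition on the first $n$ fields and use $\phi(xx')=x'\phi(x)+x\phi(x')$. Convexity and superadditivity give, respectively,

$$H_{n+k}(\pi)\le H_n(\pi)+\hat E_\pi H_k(\hat Z_n),\qquad h_{n+k}(\pi)\ge h_n(\pi)+\hat E_\pi\,\underline h_k(\hat Z_n).\tag{3.2}$$

The difference $H_n-h_n$ is the expectation, under $|\pi W_n|\,\mathbb P$, of the Shannon entropy of $(\pi W_n(B)/|\pi W_n|)_B$. By concavity it is at most the entropy of the square containing $\hat Z_n$. So, if $\pi$ is carried by one square,

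$$H_n(\pi)-C\log(2+n/l^2)\le h_n(\pi)\le H_n(\pi).\tag{3.3}$$

*Step 2: in the plane, $H_n(\pi)/n\to I$ uniformly over local $\pi$.* By (3.2), $\sup_zH_n(z)$ is subadditive. It is therefore enough to show that the oscillation of $H_n$ over local measures is $o(n)$. By periodicity we may fix the cell.

Convexity and superadditivity of $\phi$ show that $H_n(t\pi+(1-t)\pi')$ is within $\log2$ of $tH_n(\pi)+(1-t)H_n(\pi')$. Hence

$$|H_n(\pi)-H_n(\pi')|\le n\log\Lambda\;\|\pi-\pi'\|_{TV}+\log2 .$$

Let $\pi_k$ be the law of $\hat Z_k$ when $\hat Z_0$ has law $\pi$. Replacing $\xi_1,\dots,\xi_k$ by $1$ changes $|\pi W_n|$ by a factor at most $\Lambda^k$, and produces its conditional expectation given the other fields. So $|H_n(\pi)-H_{n-k}(\pi_k)|\le k\log\Lambda$.

Finally, $\|\pi_k-\pi'_k\|_{TV}\to0$ uniformly for $\pi,\pi'$ on one cell. To see this, run two copies of each coordinate independently until they meet. In the natural scale their difference is a time-changed Brownian motion, so the meeting times are tight. Letting $n\to\infty$ and then $k\to\infty$ proves the claim.

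*Step 3: $I>0$.* We stay in the plane and take $l=\ell\lceil\sqrt n\rceil$. Iterating (3.2) and using (3.3) gives

$$nI\ge\inf_\pi H_n(\pi)-C,$$

where $\pi$ ranges over probability measures on a square of side $l$, and $C$ is independent of $n$. We show that this infimum tends to infinity.

The number $H_n(\pi)$ is the relative entropy of $\mathbb Q=|\pi W_n|\,\mathbb P$ with respect to $\mathbb P$. So, for every event $\mathcal A$,

$$H_n(\pi)\ge\mathbb Q(\mathcal A)\log\frac1{\mathbb P(\mathcal A)}-\log2.\tag{3.4}$$

One samples $\mathbb Q$ by drawing a path $\hat Z$ and size-biasing, for each $k\le n$, the value of $\xi_k$ on the cell $B_k$ containing $\hat Z_k$.

Let $\omega_{k,A}$ be the value of $\xi_k-1$ on the cell $A$, and let $\varsigma>0$ be its variance. For $1\le k<k'\le n$, put $\Upsilon(k,A;k',A')=1/(k'-k)$ if

- $A$ and $A'$ are within distance $C_1\sqrt n$ of the square carrying $\pi$, and
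- $\mathrm{dist}(A,A')\le C_1\sqrt{k'-k}$.

Put $\Upsilon=0$ otherwise. Following [18], define

$$\Xi=\sum\Upsilon(k,A;k',A')\,\omega_{k,A}\,\omega_{k',A'},\qquad\Sigma=\varsigma^2\sum_{1\le k<k'\le n}\frac1{k'-k}\ge c\,n\log n .$$

Under $\mathbb P$, the variable $\Xi$ is centred, with variance $\varsigma^2\sum\Upsilon^2\le Cn^2\log n$.

Under $\mathbb Q$ and given the path, the $\omega_{k,A}$ are independent and bounded. Their mean is $\varsigma$ if $A=B_k$ and $0$ otherwise. The conditional mean of $\Xi$ is thus $\varsigma^2\sum_{k<k'}\Upsilon(k,B_k;k',B_{k'})\in[0,\Sigma]$. If $C_1$ is large, its average over the path is at least $\Sigma/2$. It is then at least $\Sigma/4$ with probability at least $1/3$.

The conditional variance of $\Xi$ is at most $C\sum\Upsilon^2+C\sum_{k,A}b_{k,A}^2$, where

$$b_{k,A}=\sum_{k'>k}\Upsilon(k,A;k',B_{k'})+\sum_{k'<k}\Upsilon(k',B_{k'};k,A).$$

We have $b_{k,A}\le C\log n$ and $\sum b_{k,A}\le Cn^2$, so this variance is also $O(n^2\log n)$.

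By Chebyshev's inequality, the event $\mathcal A=\{\Xi\ge\Sigma/8\}$ satisfies $\mathbb P(\mathcal A)\le C/\log n$ and, for large $n$, $\mathbb Q(\mathcal A)\ge1/4$. Now (3.4) gives $H_n(\pi)\ge\frac14\log\log n-C$. Hence $I>0$.

*Step 4: the half-plane.* Take $l=\ell$ and $\varepsilon'>0$. By Step 2 and (3.3), there is $k$ such that, in the plane, $H_k(\pi)/k$ and $H_k(\pi)/k-C\log(2+k)/k$ are within $\varepsilon'$ of $I$ for all local $\pi$.

For fixed $k$, the half-plane value of $H_k(\pi)$ approaches the plane value as the height of the cell tends to infinity, because the weights are bounded. Using (3.3) again, there is $y_0$ such that, in the half-plane,
$$H_k(z)\le(I+2\varepsilon')k,\qquad\underline h_k(z)\ge(I-2\varepsilon')k$$
at all heights above $y_0$. Below $y_0$ both quantities are bounded.

Moreover $\hat P_z(\hat Y_t\le y_0)\le Cy_0/\sqrt t$, uniformly in $z$. Iterating (3.2), we find a multiple $N$ of $k$ such that, for all $z$ and all local $\pi$,

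$$H_N(z)\le(I+3\varepsilon')N,\qquad h_N(\pi)\ge(I-3\varepsilon')N .$$

We now expand in the exponents $p$ and $\theta$ near $1$. The bound $\pi W_N(A)\le\Lambda^N\hat P_\pi(\hat Z_N\in A)$ and the Gaussian tails control the remainders uniformly, and we get

$$\mathbb E|\delta_zW_N|^p\le1+(p-1)(I+3\varepsilon')N+C_N(p-1)^2,$$

$$\|W_N\|_\theta\le1-(1-\theta)(I-3\varepsilon')N+C_N(1-\theta)^2 .$$

Take $\varepsilon'=\varepsilon/4$, and $p,\theta$ close enough to $1$. Both $\|W_n\|_\theta$ and, by Jensen's inequality, $\sup_\pi\mathbb E|\pi W_n|^p=\sup_z\mathbb E|\delta_zW_n|^p$ are submultiplicative in $n$. This gives (3.1). ∎

## 4. Ordering of the thresholds

In this section constants are independent of $T$, of $D\ge D_0$ and of $r$ in a bounded set. Here $D_0>0$ is arbitrary and fixed.

### 4.1 A lower bound for the exponents

Fix $T\ge1$ and $\alpha\in\mathbb R$, and put $\lambda=\alpha/\sqrt D$. Define

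$$\mathcal R_T(\alpha,s)=\int_{1/T}^T\mu e^{(\alpha^2-\mu-s)\sigma}d\sigma\int_0^T\rho(\tau)\beta(\tau)e^{(r-s)\tau}d\tau .$$

Start $Z$ from the road point $x$ at time $t$. Condition on its first stay on the road lasting $\sigma$ and on the next excursion lasting $\tau$, and put $t'=t+\sigma+\tau$. Let $V(dx')$ be the conditional expectation of

$$e^{\lambda(X_{t'}-x)}\ e^{\int_{t+\sigma}^{t'}a(X_s)ds}\prod_{t+\sigma<k<t'}\xi_k(Z_k)\ \ 1_{\{X_{t'}\in dx'\}} .$$

This is a random measure, with total mass $|V|$. Set

$$\mathrm{err}=\sup\ \mathbb E\log\frac{e^{\alpha^2\sigma}\beta(\tau)}{|V|},$$

the supremum being over $t\ge0$, $x\in\mathbb R$, $\sigma\in[1/T,T]$ and $\tau\in(0,T]$.

**Lemma 4.1.** *Assume (H1). If $\log\mathcal R_T(\alpha,s)>\mathrm{err}$, then $\gamma(\lambda)\ge s$.*

*Proof.* Fix $n$. For $Z$ started from the road point $x$ at time $t\le n$, let

$$F(t,x)=E\Big[e^{\lambda(X_n-x)+\int_t^na_r(Z_{s'})ds'}\prod_{t<k\le n}\xi_k(Z_k);\ Y_n=*\Big]\ge e^{(\alpha^2-\mu)(n-t)}.$$

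For $t\le n-2T$, decomposing according to the first cycle gives

$$F(t,x)\ge\int_{1/T}^T\!\int_0^T\mu e^{-\mu\sigma}\rho(\tau)e^{r\tau}\int V(dx')\,F(t',x')\;d\tau\,d\sigma .$$

Apply Jensen's inequality twice: first with the probability density $\mu e^{(\alpha^2-\mu-s)\sigma}\rho\beta e^{(r-s)\tau}/\mathcal R_T$ in $(\sigma,\tau)$, then with $V/|V|$. For fixed $(\sigma,\tau)$, the measure $V$ is independent of $F(t',\cdot)$. Hence $\varphi(t,x)=\mathbb E\log F(t,x)-s(n-t)$ satisfies

$$\varphi(t,x)\ge\log\mathcal R_T-\mathrm{err}+\inf_{[0,n]\times\mathbb R}\varphi\qquad(t\le n-2T).$$

The infimum is finite and $\log\mathcal R_T-\mathrm{err}>0$. So the infimum equals the infimum over $t>n-2T$, which is bounded below independently of $n$. Thus $\mathbb E\log F(0,x)\ge sn-O(1)$ uniformly in $x$. Averaging over $x\in A_0$ and using (2.9) concludes the proof. ∎

**Lemma 4.2.**

1. *Under (H1), for fixed $T$ and $\alpha$, $\limsup_{D\to\infty}\mathrm{err}\le0$.*
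2. *Under (H2), let $\alpha=0$ and $\varepsilon>0$. If $(I+2\varepsilon)T\le\frac12\log D$, then $\mathrm{err}\le Ce^{-cT}$.*

*Proof.* We have $|V|e^{-\alpha^2\sigma}\ge e^{-CT}$, and $\log x\ge-CT|x-1|$ for $x\ge e^{-CT}$. Since $c\le\beta\le1$,

$$\mathrm{err}\le CT\,\sup\,\mathbb E\big|\,|V|e^{-\alpha^2\sigma}-\beta(\tau)\big| .\tag{4.1}$$

Let $\zeta(x')$ be the conditional expectation of $e^{\int a}\prod\xi_k$ over an excursion of duration $\tau$ started from $(x',0)$ at time $t+\sigma$. Then $\mathbb E\zeta=e^{\tau L}1$. Let $\mathsf p$ be the Gaussian density with mean $x+2\alpha\sigma\sqrt D$ and variance $2D\sigma$. Then

$$|V|e^{-\alpha^2\sigma}=\int\mathsf p(x')\zeta(x')\,dx'+O_T(|\lambda|),$$

with no remainder if $\alpha=0$. By periodicity, $\int\mathsf p\,\mathbb E\zeta=\beta(\tau)+O(e^{-cD/T})$. It remains to bound the fluctuations of $\int\mathsf p\,\zeta$.

1. Write $\zeta(x')\zeta(x'')$ using two independent excursions $Z,Z'$. Averaging over the environment produces the factor $\prod_k\big(1+\mathrm{Cov}(\xi_k(Z_k),\xi_k(Z_k'))\big)$, which has at most $T+1$ terms. Horizontal displacements have Gaussian tails. So by (H1), $\mathrm{Cov}(\zeta(x'),\zeta(x''))\to0$ as $|x'-x''|\to\infty$, uniformly in the other variables. Since $\sup\mathsf p\le C\sqrt{T/D}$, the variance of $\int\mathsf p\,\zeta$ tends to $0$ uniformly.

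2. Let $p$ be given by Proposition 3.1. Measure time from the start of the excursion. Up to time $\tau-1$, the conditioned law of $Y$ has density at most
$$\frac{\nu\sup_y\mathsf q_1(y,0)}{\rho(\tau)}\le CT^{3/2}$$
with respect to reflected Brownian motion. Bound the first and the last factor $\xi_k$ by $\Lambda$, and use (2.3). This shows that $\zeta(x')$ is at most $CT^{3/2}$ times a copy of $|\pi W_k|$, for some deterministic $\pi$ and some $k\le T$. By (3.1),

$$\mathbb E\zeta(x')^p\le CT^3e^{(p-1)(I+\varepsilon)T}.$$

Let $\tilde\zeta\le\zeta$ count only the excursions that stay within horizontal distance $T^2$ of their starting point. Then $\zeta-\tilde\zeta\le Ce^{CT-cT^3}$.

Cut $\mathbb R$ into consecutive intervals $J_i$ of length $4T^2$, and put $\eta_i=\int_{J_i}\mathsf p\,\tilde\zeta$. For large $T$, the $\eta_i$ with even $i$ are independent, and so are those with odd $i$. The von Bahr–Esseen inequality [3] states that $\mathbb E|\sum X_i|^p\le2\sum\mathbb E|X_i|^p$ for independent centred variables and $1\le p\le2$. Together with Jensen's inequality it gives

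$$\mathbb E\Big|\sum_i(\eta_i-\mathbb E\eta_i)\Big|^p\le C\Big(\max_i\int_{J_i}\mathsf p\Big)^{p-1}\sup_{x'}\mathbb E\zeta(x')^p\le CT^6\big(D^{-1/2}e^{(I+\varepsilon)T}\big)^{p-1}.$$

The right-hand side is at most $CT^6e^{-(p-1)\varepsilon T}$. Inserting these bounds in (4.1) proves 2. ∎

### 4.2 An upper bound for the exponent

**Proposition 4.3.** *Assume (H2) and let $0<\varepsilon<I/2$. There is $T_0$ with the following property. Let $T\ge T_0$ be an integer, and suppose that*

$$D\ge D_0,\qquad(I-2\varepsilon)T\ge\tfrac12\log(1+D),\qquad0\le r\le\frac{\log T}T,$$

$$\int_0^{T+1}\rho(\tau)\min\{1,\beta(\tau)+\mu\ell^2/D\}\,e^{r\tau}d\tau\le1-T^{-3/4}.\tag{4.2}$$

*Then $\gamma\le0$.*

*Proof. Step 1: decomposition of the paths.* Call $[i,i+T]$, with $i$ an integer, a *long interval* if the path spends all of it in the field. Let $J$ be $K_T$ restricted to the paths for which $[0,T]$ is long. Let $N_k$ be $K_k$ restricted to the paths with no long interval inside $[0,k]$, and let $N_0$ be the identity.

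Cut a path at its first long interval, and repeat from the end of that interval. This gives

$$K_n\le\sum_{j\ge0}\ \sum_{k_0+\dots+k_j+jT=n}N_{k_0}JN_{k_1}\cdots JN_{k_j}.$$

In each product, the factors use the fields $\xi$ of disjoint time intervals, so they are independent. Let $\theta$ be given by Proposition 3.1. It is enough to prove

$$\|J\|_\theta\sum_{k\ge0}\|N_k\|_\theta<1,\qquad\sum_{k\ge0}\|N_k\|_\theta<\infty.\tag{4.3}$$

Indeed, $\mathbb E(K_n1(z))^\theta\le\|K_n\|_\theta$ is then bounded in $n$, and $\gamma\le0$ by Jensen's inequality.

*Step 2: long intervals.* By (2.3), $J\le Ce^{rT}W_T$ in the field, and $J=0$ on the road. So (3.1) gives

$$\|J\|_\theta\le CT\,e^{-(1-\theta)(I-\varepsilon)T}.$$

*Step 3: the remaining pieces.* A path counted in $N_k$ has no stay in the field longer than $T+1$. Apply Lemma 2.4 with cut-off $T+1$, $\kappa=T^{-2}$ and $b=r+\kappa$. By (4.2),
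$$q\le(1+C/T)(1-T^{-3/4})\le1-1/T$$
for large $T$. Hence

$$\mathbb E\,N_k(z,E)\le CT^4e^{-k/T^2}.$$

Use the distance $|x-x'|/\sqrt{1+D}+|y-y'|$. A ball of radius $R\ge1$ meets at most $CR^2\sqrt{1+D}$ cells. The mass of $\mathbb EK_k(z,\cdot)$ at distance more than $R$ from $z$ is at most $Ce^{Ck-R^2/(Ck)}$, with $C$ independent of $D$.

For $n'$ nonnegative numbers we have $\sum m_i^\theta\le n'^{\,1-\theta}(\sum m_i)^\theta$. Apply this to the ball of radius $C_1k$ and to the successive shells of width $C_1k$ around it, with $C_1$ large. Together with Jensen's inequality, this gives for $k\ge1$

$$\|N_k\|_\theta\le C\big(k^2\sqrt{1+D}\big)^{1-\theta}\big(T^4e^{-\theta k/T^2}+e^{-k}\big).$$

Therefore $\sum_k\|N_k\|_\theta\le CT^{10}(1+D)^{(1-\theta)/2}$. The product in (4.3) is at most $CT^{11}e^{-(1-\theta)\varepsilon T}$, which is less than $1$ for large $T$. ∎

### 4.3 Proof of Theorems 1.3 and 1.4

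*Proof of Theorem 1.3.* Let $r>0$. By (2.2) and $\beta\ge c$, we have $\mathcal R_T(0,0)\to\infty$ as $T\to\infty$. Fix $T$ with $\mathcal R_T(0,0)>1$. Lemmas 4.1 and 4.2(1) give $\gamma\ge0$, that is $r_c(D)\le r$, for all large $D$. This proves 1.

Now assume (H2) and fix $D$. For $r=T^{-2}$, the integral in (4.2) is at most $(1+C/T)(1-cT^{-1/2})$. So Proposition 4.3 applies for large $T$, and $r_c(D)\ge T^{-2}>0$.

To prove $r_c(D)\le r_0$, we show that $\gamma\ge\gamma^{\rm pl}\ge\gamma^0$.

Fix $n$ and a cell $A$, and move $A$ upwards by multiples of $\ell$. The contribution to $K_n$ of the paths that reach $y=0$ tends to zero uniformly. So $\Gamma_n(A,A)$ tends to its value in the plane, and $\gamma\ge\gamma^{\rm pl}$.

Next, $\gamma^0$ is the exponent in the plane for an environment that is even in $y$. Replace the values in the lower half-plane by independent copies, one at a time. As a function of two mirror values $\xi,\xi'$, the quantity $K_n1(z)$ has the form $b_1\xi+b_2\xi'+b_3$, with $b_i\ge0$ independent of $\xi,\xi'$. By concavity,

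$$\mathbb E\log(b_1\xi+b_2\xi'+b_3)\ge\mathbb E\log\big((b_1+b_2)\xi+b_3\big).$$

No replacement decreases $\mathbb E\log K_n1(z)$. By bounded convergence, $\gamma^{\rm pl}\ge\gamma^0$. ∎

*Proof of Theorem 1.4.* The statement on $I$ is part of Proposition 3.1. Put

$$R(r,T)=\int_0^T\rho\,\beta\,e^{r\tau}d\tau,\qquad T_-=\frac{\log D}{2(I+2\varepsilon)},\qquad T_+=\Big\lceil\frac{\log(1+D)}{2(I-2\varepsilon)}\Big\rceil .$$

We have $\mathcal R_T(0,0)=(1-O(1/T))R(r,T)$. For large $D$ we therefore have two criteria.

- **(a)** If $R(r,T_-)\ge1+T_-^{-3/4}$, then $r_c(D)\le r$. This follows from Lemmas 4.1 and 4.2(2).
- **(b)** If $0\le r\le\log T_+/T_+$ and $R(r,T_++1)\le1-2T_+^{-3/4}$, then $r_c(D)\ge r$. This follows from Proposition 4.3, since the term $\mu\ell^2/D$ contributes only $O(T_+/D)$ to (4.2).

*The case $a\equiv0$.* Here $\beta\equiv1$. By (2.2) and dominated convergence,

$$R(s/T,T)-1=\int_0^T\rho\,(e^{s\tau/T}-1)\,d\tau-\int_T^\infty\rho\,d\tau=\frac{c_0}{\sqrt T}\Big(\int_0^1\frac{e^{sx}-1}{x^{3/2}}dx-2+o(1)\Big).$$

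The same expansion holds with upper limit $T+1$. By (a), $r_c(D)\le s/T_-$ for $s>s_0$. By (b), $r_c(D)\ge s/T_+$ for $0<s<s_0$. Both hold for all large $D$. Letting $s\to s_0$ and $\varepsilon\to0$ gives $r_c(D)\sim2s_0I/\log D$.

*The case $a\not\equiv0$.* Here $\int_0^\infty\rho\beta<1$. Take $r=b\log T/T$. If $0<b<1/2$, splitting the integral at $\tau=1/r$ gives

$$\int_0^{T+1}\rho\,(e^{r\tau}-1)\,d\tau\le C\sqrt r\,(1+T^b)\to0 ,$$

so (b) applies. If $b>1/2$, then

$$R(r,T)\ge c\int_{T-1/r}^T\tau^{-3/2}e^{r\tau}d\tau\ge\frac{c\,T^{b-1/2}}{\log T}\to\infty ,$$

so (a) applies. Since $\log T_\pm\sim\log\log D$, letting $b\to1/2$ and $\varepsilon\to0$ gives $r_c(D)\sim I\log\log D/\log D$. ∎

## 5. Large time behaviour

We assume (H1), and constants may again depend on $D$. Proposition 2.2 gives the existence of $\gamma$ and part 2 of Theorem 1.2. Part 1 is proved in the next two subsections. The arguments for (1.3) are identical.

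### 5.1 Persistence

**Lemma 5.1.** *Let $A^{(k)}$ be the translate of a cell $A$ by $(kj\ell,0)$, for some $j\in\mathbb Z$. Suppose $\Gamma_n(A^{(1)},A)>0$. Then there are $\delta_0>0$ and bounded i.i.d. variables $\chi_k$ with positive mean such that, for every solution,*

$$\Theta_k:=\log^+\frac{\delta_0}{\inf_{A^{(k)}}U((t_0+kn)^-)}\qquad\text{satisfies}\qquad\Theta_{k+1}\le(\Theta_k-\chi_k)^+ .$$

*Here $t_0\ge1$ is any integer. Neither $\delta_0$ nor the law of $\chi_k$ depends on $t_0$, and both are unchanged when $A$ is translated horizontally by a multiple of $\ell$.*

*Proof.* Let $\varepsilon=\Gamma_n(A^{(1)},A)/(2n)$. The solution with datum $\delta1_{A^{(k)}}$ is at most $\delta e^{Cn}$ during $n$ units of time. If $\delta\le\delta_0$ with $\delta_0$ small, then $g\le\varepsilon$ along it. It is therefore at least $e^{-\varepsilon n}$ times the linear solution.

Let $\chi_k+\varepsilon n$ be the logarithm of the infimum over $A^{(k+1)}$ of the linear evolution of $1_{A^{(k)}}$ during the $k$-th period. These variables are bounded and i.i.d., with mean $2\varepsilon n$. The comparison principle with $\delta=\delta_0e^{-\Theta_k}$ gives the claim. ∎

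Solutions are positive at time $t_0^-$, so $\Theta_0<\infty$. Extend the i.i.d. sequence $(\chi_k)$ to negative indices. Iterating the lemma gives

$$\Theta_k\le\max\Big(\Theta_0-\sum_{i<k}\chi_i,\ \bar\Theta_k\Big),\qquad\bar\Theta_k=\sup_{i\ge0}\,(-\chi_{k-1}-\dots-\chi_{k-i}).\tag{5.1}$$

The first term tends to $-\infty$ almost surely. The sequence $\bar\Theta_k$ is stationary and ergodic, and has exponential tails by Hoeffding's inequality.

Suppose $\gamma>0$, and apply this with $j=0$ and $t_0=1$. Let $\mathcal K$ be compact. By comparison and positivity of $S_t$, we have $U\ge c\,\delta_0e^{-\Theta_k}$ on $\mathcal K$ for all times in $[1+(k+1)n,\,1+(k+2)n]$, with $c$ deterministic. Choose $C_1$ with $\mathbb P(\bar\Theta_0>C_1)\le\eta$. Then (5.1) and the ergodic theorem give both properties in Definition 1.1.

### 5.2 Extinction

Since $g\ge0$, the solution lies below the linear solution $\bar U$ with the same datum. By (2.4), for $t\in[n+1,n+2)$,

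$$U(t,z)\le C\sum_Ae^{-\mathrm{dist}(z,A)^2/C}\,\langle1_A,\bar U(n^-)\rangle .\tag{5.2}$$

By Proposition 2.2(2), the supremum of $U$ over these times and over a compact set has $\theta$-th moment at most $Ce^{\theta(\gamma+\varepsilon)n}$. If $\gamma<0$, take $\varepsilon<|\gamma|$. The moments are then summable in $n$, and extinction follows. This completes the proof of Theorem 1.2. ∎

### 5.3 Proof of Theorem 1.5

Let $\gamma>0$, and let $w_*$ be as in Section 2.3. We treat the positive direction. The other one is identical, because $\gamma(\cdot)$ is even.

*Step 1: upper bound for the front.* Let $w>w_*$ and choose $\lambda>0$ with $\gamma(\lambda)<\lambda w$. Let $A'$ be one of the finitely many cells meeting the support of the datum, and let $A$ be a cell at position $(x_A,y_A)$. Join the road cell below $A$ to $A$, and $A'$ to $A_0$. By (2.5), (2.6) and the definition of $\gamma(-\lambda)=\gamma(\lambda)$,

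$$\mathbb E\log k_n(A,A')\le n\gamma(\lambda)-\lambda x_A+C(1+y_A).$$

Insert this in (2.7) and (5.2). The supremum of $u$ over $x\ge wn$ and $t\in[n+1,n+2)$ then has $\theta$-th moment at most

$$C\exp\big(\theta n(\gamma(\lambda)-\lambda w)+C\theta^2n\big).$$

This is summable for small $\theta$. Hence $\limsup x_\delta(t)/t\le w$ almost surely, for every $\delta>0$.

*Step 2: lower bound for the front.* Fix $n_0$ with $\Gamma_{n_0}(A_0,A_0)>0$. Let $\delta_1$ be the corresponding constant in Lemma 5.1, and put $\delta_*=\nu\delta_1/\mu$.

Let $0<w<w_*$. By Proposition 2.3 there are $n,j$ with $j\ell/n>w$ and $\Gamma_n(A_j,A_0)>0$. By (5.1) and the Borel–Cantelli lemma, almost surely $U((1+kn)^-)\ge e^{-\sqrt k}$ on $A_{kj}$ for all large $k$.

From that time on, apply Lemma 5.1 to the fixed cell $A_{kj}$, with period $n_0$. The level $\delta_1$ is reached at the latest when the sum of the increments exceeds $\sqrt k+C$. By Hoeffding's inequality, this takes more than $k^{2/3}$ periods with probability at most $Ce^{-ck^{2/3}}$.

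Using Borel–Cantelli again, $x_\delta(1+kn+n_0k^{2/3})\ge kj\ell$ for all large $k$ and all $\delta<\delta_*$. Since $x_\delta$ is nondecreasing, $\liminf x_\delta(t)/t\ge w$. This proves part 1.

*Step 3: the limit $D\to\infty$.* Fix $r>0$. We claim that, for every $\alpha\in\mathbb R$,

$$\gamma(\alpha/\sqrt D)\to s(\alpha).\tag{5.3}$$

If $s<s(\alpha)$, then $\mathcal R_T(\alpha,s)>1$ for some $T$. Lemmas 4.1 and 4.2(1) give $\gamma(\alpha/\sqrt D)\ge s$ for large $D$.

If $s>s(\alpha)$, then $s>\max(r,\alpha^2-\mu)$ and $\mathcal R(\alpha,s)<1$. Put $\lambda=\alpha/\sqrt D$. For large $D$, Lemma 2.4 applies with $T=\infty$, $\kappa=\alpha^2-s$ and $b=r+d\lambda^2-s$. The symmetric semigroup with potential $\mathcal V$ is then bounded on $L^\infty$ uniformly in time, hence also on $L^2(\mathfrak m)$. So its quadratic form is nonpositive:

$$\mathcal E(U)+D\lambda^2\|U1_{\rm road}\|^2+d\lambda^2\|U1_{\rm field}\|^2\le s\|U\|^2 .$$

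The left-hand side is the quadratic form of the generator of $e^{\lambda x}S_te^{-\lambda x}$, as in Davies' method [11]. This operator therefore has norm at most $e^{st}$ on $L^2(\mathfrak m)$. By Jensen's inequality,

$$\Gamma_n(A_0,A_j)\le\log\langle S_n1_{A_0},1_{A_j}\rangle+C\le sn-\lambda j\ell+C .$$

Applying this to $(kn,kj)$ and letting $k\to\infty$ gives $\gamma(\lambda)\le s$. This proves (5.3).

We have $\mathcal R(0,s)=\infty$ for $s<r$ and $\mathcal R(0,r)\le1$. Hence $s(0)=r$, and $\gamma\to r$.

The functions in (5.3) are convex in $\alpha$, so they converge locally uniformly. They are bounded below by $\max(\gamma,\alpha^2-\mu)$. Therefore, for large $D$, the infimum in

$$\frac{w_*(D)}{\sqrt D}=\inf_{\alpha>0}\frac{\gamma(\alpha/\sqrt D)}\alpha$$

can be restricted to a fixed compact subset of $(0,\infty)$. It converges to $w_\infty\in(0,\infty)$. ∎
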